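\documentclass{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Liouville map and the maximum principle]
{Differentiability of the Liouville map by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic metric on a closed surface determines a measure on the
space of geodesics of the universal cover, its Liouville current.
Bonahon and S\"ozen proved that this current, regarded as a H\"older
distribution, is a continuously differentiable function of the metric.
We give a short elementary proof, which also yields real analyticity.
It uses no laminations, no quasiconformal maps and no estimate on the
decay of cross-ratios. Their place is taken by the positivity of the
Liouville measure and the maximum principle.
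\end{abstract}

\maketitle

Let $S$ be a closed surface of negative Euler characteristic. The space
$G(\widetilde S)$ of oriented geodesics of its universal cover can be
described without choosing a hyperbolic metric on $S$, and so can the
class of H\"older continuous functions on this space. What a hyperbolic
metric $m$ adds is a $\pi_1(S)$--invariant measure $L_m$ on
$G(\widetilde S)$, the \emph{Liouville current}, which is the
transverse part of the volume preserved by the geodesic flow. Bonahon
\cite{Bon} used the map $m\mapsto L_m$ to embed the Teichm\"uller space
$\mathcal T(S)$ in the space $\mathcal C(S)$ of invariant Radon
measures on $G(\widetilde S)$.

The derivative of a family of measures need not be a measure. The
appropriate target here is the larger space $\mathcal H(S)$ of
\emph{H\"older geodesic currents}, that is, of invariant continuous
linear forms on compactly supported H\"older functions, with the weak*
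topology. These are also the transverse H\"older distributions of the
geodesic foliation of $T^1S$. Our purpose is to give a simple proof of
the main theorem of \cite{BonSoz}.

\begin{theorem}[Bonahon--S\"ozen]
\label{thm:Main}
At every $m\in\mathcal T(S)$, the Liouville map
$L:\mathcal T(S)\to\mathcal C(S)\subset\mathcal H(S)$ has a linear
tangent map $T_mL:T_m\mathcal T(S)\to\mathcal H(S)$. Namely, whenever a
differentiable curve $t\mapsto m_t$ passes through $m$ with velocity
$v$ at time $0$,
\begin{equation*}
\frac{d}{dt}L_{m_t}\Big|_{t=0}=T_mL(v)\quad\text{in }\mathcal H(S).
\end{equation*}
Moreover, $T_mL$ varies continuously with $m$.
\end{theorem}

The original proof expands the derivative as a series indexed by the
ideal triangles of a maximal geodesic lamination, and most of the work
goes into controlling that series. \v Sari\'c \cite{Sar} extended the
theorem to all hyperbolic Riemann surfaces. Otal \cite{Ota} then showed
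that $L$ is real analytic, by continuing it holomorphically into
quasi-Fuchsian space. As recounted in \cite{DonSar}, he defines the
continuation on $C^2$ test functions and proves that it is bounded in
terms of their H\"older norms. The argument closest to ours is the
second proof of Otal's theorem, by Dong and \v Sari\'c \cite{DonSar}.
They approximate $\int\varphi\,dL_m$ by Riemann sums over $4^n$ small
boxes, whose masses are logarithms of cross-ratios. To make the sums
converge in quasi-Fuchsian space, they prove that the complexified mass
of a small box decays at almost the same rate as its real mass. This is
their main technical step, and it relies on holomorphic families of
quasiconformal maps and on the hyperbolic metric of the thrice
punctured sphere.

We borrow the idea of complexifying from \cite{Ota} and the Riemann
sums from \cite{DonSar}. The new observation is that \emph{no decay
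estimate is needed}. Let $f_n$ be the difference between two
consecutive Riemann sums of a function of H\"older exponent $\nu$. For
real parameters, $f_n=O(2^{-\nu n})$, simply because $L_m$ is a
positive measure. For complex parameters, counting the boxes gives
$f_n=O(4^n)$. The maximum principle interpolates between these two
bounds, and shows that $f_n$ is still exponentially small near the real
parameters. The same mechanism underlies Bernstein's theorem that a
function approximated exponentially well by polynomials is analytic
\cite{Ber}.

Because so crude a bound suffices, quasiconformal maps and simultaneous
uniformization can be dispensed with as well. We only need each point
of the circle at infinity to move holomorphically and by a small
amount. We never need to know that distinct points remain distinct.
This weak statement is proved directly with nested disks, by the coding
that Sullivan introduced for structural stability \cite{Sul}.

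Apart from basic complex analysis, the proof relies only on the
classical facts collected in Section~\ref{sect:Currents}. It gives the
tangent map as a limit of Riemann sums. We do not rederive its
expressions in terms of shearing coordinates \cite{BonSoz} or
earthquakes \cite{DonSarWan}, which are not part of
Theorem~\ref{thm:Main}.

\section{Geodesic currents and the Liouville map}
\label{sect:Currents}

We take $S$ to be oriented, and comment on other surfaces at the end of
the paper. Write $\Gamma=\pi_1(S)$, and let $\mathbb H^2\subset\mathbb C$
be the Poincar\'e disk, with boundary $S^1$.

Fix $m_0\in\mathcal T(S)$ and set $k=3|\chi(S)|$. We use the classical
description of the real analytic structure of $\mathcal T(S)$ by
holonomy representations; see \cite{Abi}. There are analytic
coordinates $u\in\mathbb R^k$ near $m_0$, with $m_0$ at the origin, and
orientation-preserving isometries $\Theta_u$ from $\widetilde S$, with
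the metric of coordinate $u$, to $\mathbb H^2$, such that for each
$\gamma\in\Gamma$ the coefficients of the M\"obius transformation
\begin{equation*}
\gamma_u=\Theta_u\circ\gamma\circ\Theta_u^{-1}
\end{equation*}
are real analytic in $u$. No regularity of $u\mapsto\Theta_u$ is
assumed. Identify $\widetilde S$ with $\mathbb H^2$ by $\Theta_0$. Then
$\gamma_0=\gamma$, and $\Theta_u$ is a bi-Lipschitz homeomorphism of
$\mathbb H^2$. It therefore extends to a homeomorphism of the closed
disk.

Recording the end points of a geodesic identifies $G(\widetilde S)$
with the set of pairs $(x,y)$ of distinct points of $S^1$. We give it
the product metric, and exhaust it by the compact sets
\begin{equation*}
G_\delta=\{(x,y)\in S^1\times S^1;\ |x-y|\geq\delta\},\qquad\delta>0.
\end{equation*}
For a compact set $K\subset G(\widetilde S)$ and $0<\nu\leq1$, let
$H_K^\nu$ consist of the functions $\varphi:G(\widetilde S)\to\mathbb R$
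supported in $K$ for which
\begin{equation*}
\|\varphi\|_\nu=\sup_g|\varphi(g)|
+\sup_{g\neq h}\frac{|\varphi(g)-\varphi(h)|}{\operatorname{dist}(g,h)^\nu}
<\infty .
\end{equation*}
A \emph{test function} is an element of some $H_K^\nu$. An element of
$\mathcal H(S)$ is a $\Gamma$--invariant linear form on test functions
which is bounded on each $H_K^\nu$. The weak* topology is that of
convergence on each test function. Another choice of $m_0$ changes the
metric of $S^1$ by a H\"older equivalence \cite[\S7.2]{Gro}, so it
leads to the same test functions and the same space $\mathcal H(S)$.

The Liouville measure of $\mathbb H^2$ is
$L_0=2\,|dx|\,|dy|/|x-y|^2$; see \cite{Bon}, our normalization being
that of \cite{BonSoz}. The Liouville current of the metric of
coordinate $u$ is given by $L_u(E)=L_0(\Theta_u(E))$, where $\Theta_u$
acts on both end points. We write $L_u(\varphi)=\int\varphi\,dL_u$.

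A \emph{box} is a product $Q=[a,b]\times[c,d]$ of two disjoint
counterclockwise arcs of $S^1$. Since $\Theta_u$ sends boxes to boxes,
the boundary of $Q$ has $L_u$--measure zero, and integrating the
density of $L_0$ gives
\begin{equation}
\label{eqn:Box}
L_u(Q)=2\log\beta(u),\qquad
\beta(u)=
\frac{(\Theta_u(a)-\Theta_u(c))(\Theta_u(b)-\Theta_u(d))}
{(\Theta_u(a)-\Theta_u(d))(\Theta_u(b)-\Theta_u(c))}>1 .
\end{equation}

\section{Complex parameters}
\label{sect:Complex}

Let $B_r$ be the open euclidean ball of radius $r$ about the origin of
$\mathbb C^k$. The letter $u$ always denotes a real parameter, and $z$
a complex one.

\begin{lemma}
\label{thm:Points}
For every $\varepsilon>0$ there is an $r>0$ such that, for all
$x\in S^1$, the function $u\mapsto\Theta_u(x)$ on $B_r\cap\mathbb R^k$
extends to a holomorphic function $z\mapsto\Theta_z(x)$ on $B_r$ with
$|\Theta_z(x)-x|\leq\varepsilon$.
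\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and $x\in S^1$, we have
$|(\gamma^{-1})'(x)|=(1-|\gamma(0)|^2)/|x-\gamma(0)|^2$. This exceeds
$4$ exactly when $\gamma(0)$ lies in a certain horodisk based at $x$,
and every horodisk meets the orbit of $0$ because $S$ is compact. By
compactness of $S^1$, we can therefore choose for each $x$ an element
$\gamma^x$ of a fixed finite set $A\subset\Gamma$, and a point
$\tau x\in S^1$, such that
\begin{equation*}
\gamma^x(\tau x)=x\quad\text{and}\quad|(\gamma^x)'(\tau x)|<\tfrac14 .
\end{equation*}

For the finitely many $\gamma\in A$, extend the coefficients of
$\gamma_u$ holomorphically. Then $\gamma_z(w)$ is holomorphic in
$(z,w)$ near the compact set $\{0\}\times S^1$. Let $D(x)$ be the
closed euclidean disk of radius $\varepsilon$ about $x$. By uniform
continuity, after decreasing $\varepsilon<1$ if necessary, we can find
$r>0$ such that, for all $x\in S^1$ and $z\in B_r$,
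\begin{equation*}
|(\gamma^x_z)'|\leq\tfrac12\ \text{ on }D(\tau x)
\quad\text{and}\quad
|\gamma^x_z(\tau x)-x|\leq\tfrac\varepsilon2 .
\end{equation*}
Thus $\gamma^x_z$ is a $\frac12$--Lipschitz map from $D(\tau x)$ into
$D(x)$.

Fix $x$, and set
\begin{equation*}
P_{n,z}=\gamma^x_z\circ\gamma^{\tau x}_z\circ\dots\circ
\gamma^{\tau^{n-1}x}_z,
\qquad
p_n=(1-\varepsilon)\,\tau^nx\in D(\tau^nx).
\end{equation*}
The sets $P_{n,z}(D(\tau^nx))$ are nested in $D(x)$ and have diameter
at most $2^{1-n}\varepsilon$. Hence the holomorphic functions
$z\mapsto P_{n,z}(p_n)$ converge uniformly on $B_r$ to a holomorphic
function with values in $D(x)$. At $z=0$ the limit is $x$, which
belongs to all of the nested sets.

It remains to identify the limit at a real parameter $u$. By the
definition of $\gamma_u$ and the continuity of $\Theta_u$ on the closed
disk,
\begin{equation*}
P_{n,u}(\Theta_u(p_n))=\Theta_u(P_{n,0}(p_n))\longrightarrow\Theta_u(x).
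\end{equation*}
Since $|p_n|=1-\varepsilon$, the points $p_n$ and $\Theta_u(p_n)$ stay
in a compact subset of $\mathbb H^2$. Their images under the isometry
$P_{n,u}$ thus stay at bounded hyperbolic distance from each other, so
$P_{n,u}(p_n)$ also converges to $\Theta_u(x)\in S^1$.
\end{proof}

\begin{lemma}
\label{thm:Boxes}
Let $\varepsilon$ and $r$ be as in Lemma~\ref{thm:Points}. For every
box $Q\subset G_{4\varepsilon}$, the function $u\mapsto L_u(Q)$ extends
to a holomorphic function $z\mapsto L_z(Q)$ on $B_r$, bounded by a
constant depending only on $\varepsilon$.
\end{lemma}

\begin{proof}
If $(x,y)\in G_{4\varepsilon}$, the quotient
$(\Theta_z(x)-\Theta_z(y))/(x-y)$ is within $\frac12$ of $1$. Its
modulus is then between $\frac12$ and $2$, and its argument is between
$-\frac\pi6$ and $\frac\pi6$. Replacing $u$ by $z$ in
Equation~\ref{eqn:Box}, we obtain a holomorphic function $\beta(z)$
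with
\begin{equation*}
\tfrac1{16}\beta(0)\leq|\beta(z)|\leq16\beta(0)
\quad\text{and}\quad
|\arg\beta(z)|\leq\tfrac{2\pi}3 .
\end{equation*}
As $1<\beta(0)\leq(2\varepsilon)^{-2}$, the principal branch of
$2\log\beta(z)$ is the required extension.
\end{proof}

\section{The main estimate}
\label{sect:Estimate}

The following is a weak form of the classical two-constants theorem
\cite[\S4.3]{Ran}.

\begin{lemma}
\label{thm:MaxPrinciple}
Let $M\geq1$, and let $f$ be holomorphic on $B_{2r}$. If $|f|\leq1$ on
$B_{2r}\cap\mathbb R^k$ and $|f|\leq M$ on $B_{2r}$, then
$|f(z)|\leq M^{2|z|/r}$ for every $z\in B_r$.
\end{lemma}

\begin{proof}
Write $z=u+ise$ with $u$, $e\in\mathbb R^k$, $|e|=r$ and
$0\leq s\leq|z|/r$. On the closed half-disk $|\zeta|\leq1$,
$\operatorname{Im}\zeta\geq0$, consider the holomorphic function
\begin{equation*}
h(\zeta)=f(u+\zeta e)\,M^{2i\zeta-\zeta^2}.
\end{equation*}
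At $\zeta=\xi+i\eta$, the exponent has real part
$\eta^2-2\eta-\xi^2$. This is at most $0$ on the diameter, where
$|f|\leq1$. It equals $-1-2\eta(1-\eta)\leq-1$ on the semicircle, where
$|f|\leq M$. The maximum principle gives $|h(is)|\leq1$, that is,
$|f(z)|\leq M^{2s-s^2}\leq M^{2|z|/r}$.
\end{proof}

\section{Convergence of Riemann sums}
\label{sect:Sums}

\begin{proposition}
\label{thm:Analytic}
For every compact set $K\subset G(\widetilde S)$ and every
$0<\nu\leq1$, there are constants $\rho$, $C>0$ such that, for all
$\varphi\in H_K^\nu$, the function $u\mapsto L_u(\varphi)$ extends to a
holomorphic function $F$ on $B_\rho$ with $|F|\leq C\|\varphi\|_\nu$.
\end{proposition}

\begin{proof}
We may assume that $\|\varphi\|_\nu=1$. Choose $\varepsilon$ with
$K\subset G_{5\varepsilon}$, and then $r$ so that
Lemmas~\ref{thm:Points} and \ref{thm:Boxes} hold on $B_{2r}$. The
constants $C_i$ below are independent of $\varphi$, $n$, $u$ and $z$.

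Cutting $S^1$ into $2^n$ equal arcs divides $S^1\times S^1$ into $4^n$
closed squares. Let $\mathcal Q_n$ be the set of those which meet $K$.
For $n$ at least equal to some $n_0=n_0(\varepsilon)$, these are boxes
contained in $G_{4\varepsilon}$. Let $g_Q$ be the center of $Q$, and
consider the holomorphic functions
\begin{equation*}
F_n(z)=\sum_{Q\in\mathcal Q_n}\varphi(g_Q)\,L_z(Q),
\qquad z\in B_{2r},\quad n\geq n_0 .
\end{equation*}
There are at most $4^n$ terms, so Lemma~\ref{thm:Boxes} gives
\begin{equation}
\label{eqn:Complex}
|F_n(z)|\leq C_1\,4^n .
\end{equation}
For a real parameter $u\in B_{2r}$, the measure $L_u$ is positive. In
addition, $L_u(G_{4\varepsilon})\leq L_0(G_{2\varepsilon})<\infty$,
because $\Theta_u$ moves the points of $S^1$ by at most $\varepsilon$.
The boxes have diameter $O(2^{-n})$, and therefore
\begin{equation}
\label{eqn:Real}
|F_n(u)-L_u(\varphi)|
\leq\sum_{Q\in\mathcal Q_n}\int_Q|\varphi(g_Q)-\varphi|\,dL_u
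\leq C_2\,2^{-\nu n}.
\end{equation}

By Equations~\ref{eqn:Complex} and \ref{eqn:Real}, the difference
$f_n=F_{n+1}-F_n$ is bounded by $C_3\,4^n$ on $B_{2r}$, and by
$C_3\,2^{-\nu n}$ on $B_{2r}\cap\mathbb R^k$. Apply
Lemma~\ref{thm:MaxPrinciple} to $2^{\nu n}f_n/C_3$, with $M=8^n$. For
$|z|<\rho=\nu r/12$, it gives
\begin{equation*}
|f_n(z)|\leq C_3\,2^{-\nu n}\,2^{6n|z|/r}\leq C_3\,2^{-\nu n/2}.
\end{equation*}
Consequently, $F_n$ converges uniformly on $B_\rho$ to a holomorphic
function $F$, bounded by $C=C_14^{n_0}+C_3/(1-2^{-\nu/2})$. By
Equation~\ref{eqn:Real}, $F(u)=L_u(\varphi)$ for real $u$.
\end{proof}

\section{Proof of the main theorem}
\label{sect:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The base metric $m_0$ was arbitrary, and the class of test functions
does not depend on it. Proposition~\ref{thm:Analytic} therefore shows
that, for every test function $\varphi$, the function
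$m\mapsto L_m(\varphi)$ is real analytic on all of $\mathcal T(S)$.
Define $T_mL(v)(\varphi)$ to be its differential at $m$, evaluated on
$v\in T_m\mathcal T(S)$.

This number is linear in $v$ and in $\varphi$. It does not change when
$\varphi$ is composed with an element of $\Gamma$, since
$L_m(\varphi)$ does not. In coordinates centered at $m$,
Proposition~\ref{thm:Analytic} and Cauchy's inequality give
\begin{equation*}
|T_mL(v)(\varphi)|\leq C\rho^{-1}\,|v|\,\|\varphi\|_\nu
\qquad\text{for all }\varphi\in H_K^\nu .
\end{equation*}
Thus $T_mL$ is a linear map from $T_m\mathcal T(S)$ to $\mathcal H(S)$.

If the curve $t\mapsto m_t$ passes through $m$ with velocity $v$ at
time $0$, the chain rule gives
$\frac{d}{dt}L_{m_t}(\varphi)|_{t=0}=T_mL(v)(\varphi)$ for every
$\varphi$. This is the asserted equality in the weak* topology.
Finally, for each $\varphi$, the function $(m,v)\mapsto T_mL(v)(\varphi)$
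is continuous, being the differential of an analytic function. Hence
$(m,v)\mapsto T_mL(v)$ is a continuous map from the tangent bundle of
$\mathcal T(S)$ to $\mathcal H(S)$.
\end{proof}

The proof also computes the tangent map, because the uniform
convergence of the holomorphic functions $F_n$ implies that of their
derivatives near $0$. Let $V(x)$ be the derivative of
$u\mapsto\Theta_u(x)$ at $0$ in the direction $v$, and set
$V[x,y]=(V(x)-V(y))/(x-y)$. Differentiating Equation~\ref{eqn:Box}, and
writing $Q=[a,b]\times[c,d]$, we find
\begin{equation*}
T_{m_0}L(v)(\varphi)=2\lim_{n\to\infty}\sum_{Q\in\mathcal Q_n}
\varphi(g_Q)\bigl(V[a,c]+V[b,d]-V[a,d]-V[b,c]\bigr).
\end{equation*}

If $S$ is not orientable, $\mathcal T(S)$ embeds analytically in the
Teichm\"uller space of the orientation cover, with the same space of
geodesics and the same Liouville measures. The theorem follows by
restriction, since a derivative of $\pi_1(S)$--invariant currents is
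again invariant. For surfaces with cusps, which lie outside the scope
of Theorem~\ref{thm:Main}, our proof of Lemma~\ref{thm:Points} does not
apply. Its conclusion is then supplied by the theorem of Ahlfors and
Bers \cite{AhlBer}, according to which the normalized solution of the
Beltrami equation depends holomorphically on the coefficient, and tends
to the identity, uniformly on compact sets, as the coefficient tends to
$0$ in $L^\infty$. The remaining steps are unchanged.

\begin{thebibliography}{D\v SW}

\bibitem[Ab]{Abi}
William Abikoff, \emph{The real analytic theory of Teichm\"uller
space}, Lecture Notes in Math. vol. \textbf{820}, Springer, Berlin,
1980.

\bibitem[AB]{AhlBer}
Lars V. Ahlfors, Lipman Bers, \emph{Riemann's mapping theorem for
variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem[Be]{Ber}
Serge Bernstein, \emph{Sur l'ordre de la meilleure approximation des
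fonctions continues par des polyn\^omes de degr\'e donn\'e}, M\'em.
Acad. Roy. Belgique (2) \textbf{4} (1912), 1--103.

\bibitem[Bo]{Bon}
Francis Bonahon, \emph{The geometry of Teichm\"uller space via geodesic
currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BS]{BonSoz}
Francis Bonahon, Ya\c sar S\"ozen, \emph{Variation of the Liouville
measure of a hyperbolic surface}, Ergodic Theory Dynam. Systems
\textbf{23} (2003), 729--758; arXiv:math/0203103.

\bibitem[D\v S]{DonSar}
Xinlong Dong, Dragomir \v Sari\'c, \emph{On complex extension of the
Liouville map}, arXiv:2111.07809.

\bibitem[D\v SW]{DonSarWan}
Xinlong Dong, Dragomir \v Sari\'c, Zhe Wang, \emph{On the derivatives
of the Liouville currents}, arXiv:2404.19736.

\bibitem[Gr]{Gro}
Mikhael Gromov, \emph{Hyperbolic groups}, in: \emph{Essays in group
theory}, 75--263, Math. Sci. Res. Inst. Publ. vol. \textbf{8},
Springer, New York, 1987.

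\bibitem[Ot]{Ota}
Jean-Pierre Otal, \emph{About the embedding of Teichm\"uller space in
the space of geodesic H\"older distributions}, in: \emph{Handbook of
Teichm\"uller theory, Vol.~I}, 223--248, IRMA Lect. Math. Theor. Phys.
vol. \textbf{11}, Eur. Math. Soc., Z\"urich, 2007.

\bibitem[Ra]{Ran}
Thomas Ransford, \emph{Potential theory in the complex plane}, London
Math. Soc. Student Texts vol. \textbf{28}, Cambridge Univ. Press,
Cambridge, 1995.

\bibitem[\v Sa]{Sar}
Dragomir \v Sari\'c, \emph{Infinitesimal Liouville distributions for
Teichm\"uller space}, Proc. London Math. Soc. (3) \textbf{88} (2004),
436--454.

\bibitem[Su]{Sul}
Dennis Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II:
Structural stability implies hyperbolicity for Kleinian groups}, Acta
Math. \textbf{155} (1985), 243--260.

\end{thebibliography}

\end{document}
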